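\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}[hang]{\normalfont\bfseries}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\itshape}{\thesubsection.}{.5em}{}[.]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\vep}{\varepsilon}

\title{A short proof of the Sudoku bound for random 3-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{Sudoku number} $s(G)$ is the least number of vertices whose colours can determine a proper $\chi(G)$-colouring of a graph $G$. Dippel, Eide, Pra\l{}at and Willhalm proved that the random $3$-regular graph satisfies $s(\mathcal{G}_{n,3})\le(1+o(1))\frac n3$ asymptotically almost surely, using the differential equations method and a computer-assisted analysis of a Markov chain. We give a short proof whose only probabilistic tools are symmetry and linearity of expectation. It applies to every $3$-connected cubic graph with few short cycles. As a by-product, we lower the constant from $1/3$ to $9/28$.
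\end{abstract}

\section{Introduction}

\subsection{Background}

Let $c$ be a proper $\chi(G)$-colouring of a graph $G$. We call $S\subseteq V(G)$ a \emph{Sudoku set} for $c$ if no other proper $\chi(G)$-colouring agrees with $c$ on $S$. The \emph{Sudoku number} $s(G)$ is the minimum size of such a set, over all choices of $c$. The name comes from~\cite{lau}; earlier papers speak of \emph{defining sets}~\cite{mnz,mm} or \emph{determining sets}~\cite{ck}. Mahmoodian and Mendelsohn~\cite{mm} showed that a $3$-chromatic cubic graph on $n$ vertices has $s(G)\ge\lceil n/4+1/2\rceil$. Dippel, Eide, Pra\l{}at and Willhalm~\cite{depw} conjectured that this is asymptotically tight for the random cubic graph $\mathcal{G}_{n,3}$, and proved the following.

\begin{theorem}[\cite{depw}]\label{thm:main}
A.a.s., $s(\mathcal{G}_{n,3})\le(1+o(1))\frac n3$.
\end{theorem}

We know of no other proof of this bound. (The recent paper~\cite{physics} also considers Sudoku on random regular graphs. It studies the number of rounds of deduction, by simulations and the cavity method.)

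The proof in~\cite{depw} passes to a contiguous model, a Hamilton cycle plus a random perfect matching, and colours the vertices in order along the cycle. Its difficult part is to show that a matching edge leading backwards meets each colour with probability close to $1/3$. This takes a burn-in phase, mixing and perturbation bounds for a Markov chain on $18$ states, and the differential equations method.

We keep the colouring rules of~\cite{depw} but apply them in a different order, which makes that probability \emph{exactly} $1/3$. We set aside a small set of vertices, cover the rest by short paths, and colour these paths in a bounded number of rounds, each path starting from its own random seed. In the absence of short cycles, the colours that a path receives from earlier rounds depend on disjoint sets of seeds, so they are independent. By symmetry they are uniform. The graph itself need not be random, and we obtain a more general statement.

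\begin{theorem}\label{thm:det}
For every $\vep>0$ there is an integer $g$ with the following property. If $G$ is a $3$-connected cubic graph on $n$ vertices, at most $n/g$ of which lie on cycles of length at most $g$, then $s(G)\le(\frac13+\vep)n$.
\end{theorem}

Besides the rules of~\cite{depw}, we borrow two ideas. Cutting a $2$-factor into short paths and processing them by levels, with independence supplied by the girth, is the method of Kr\'al', \v{S}koda and Volec~\cite{ksv} for domination and of Kaiser, King and Kr\'al'~\cite{kkk} for fractional total colouring. The vertices set aside are coloured as in Lov\'asz's proof of Brooks' theorem~\cite{lovasz}.

\subsection{On the model and the results we quote}\label{sec:model}

For even $n$, let $\mathcal{G}_{n,3}$ be a uniformly random simple cubic graph on $n$ labelled vertices. An event holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends to $1$ as $n\to\infty$. We quote three classical facts.
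\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Every bridgeless cubic graph has a perfect matching~\cite{petersen}.
\item A.a.s., $\mathcal{G}_{n,3}$ is $3$-connected~\cite{wormald-conn}.
\item For fixed $g$, the number of cycles of length at most $g$ in $\mathcal{G}_{n,3}$ converges in distribution to a Poisson random variable~\cite{bollobas,wormald-cycles}.
\end{enumerate}
By (ii) and (iii), for each fixed $\vep$ the graph $\mathcal{G}_{n,3}$ a.a.s.\ satisfies the hypotheses of Theorem~\ref{thm:det}. Hence Theorem~\ref{thm:det} implies Theorem~\ref{thm:main}.

\section{The algorithm on a path}\label{sec:path}

\subsection{The rules}

Our colours are the elements of $\Z_3$. For distinct colours $x,y$, let $x*y$ denote the third colour. Consider a path $v_1\cdots v_\ell$ in which each vertex $v_i$ is either \emph{free}, or \emph{constrained} by one \emph{forbidden colour} $m_i$. A colouring of the path is \emph{valid} if it is proper and no constrained vertex has its forbidden colour.

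The algorithm takes a \emph{seed} $z_0\in\Z_3$ and builds a colouring $c$ and a set $S$. It starts in mode $A$ with $S=\{v_1,v_\ell\}$. Step $i$ colours $v_i$ and computes a \emph{key} $z_i\in\Z_3$ from the previous key $z=z_{i-1}$. Call $v_i$ \emph{good} if it is constrained and $m_i\ne z$, and \emph{bad} otherwise. The rules are as follows.
\begin{center}
\begin{tabular}{c|cl|cccc}
rule & mode & vertex $v_i$ & $c(v_i)$ & $z_i$ & add to $S$ & new mode\\ \hline
($A$1) & $A$ & good & $z*m_i$ & $c(v_i)$ & -- & $A$\\
($A$2) & $A$ & bad & $z+1$ & $z+2$ & -- & $B$\\
($B$1) & $B$ & good & $z$ & $z*m_i$ & -- & $B$\\
($B$2) & $B$ & bad, free & $z$ & $c(v_i)$ & $v_i$ & $A$\\
($B$3) & $B$ & bad, $m_i=z$ & $z*c(v_{i-1})$ & $c(v_i)$ & $v_{i-1}$ & $A$
\end{tabular}
\end{center}
After step $i$ we have $z_i=c(v_i)$ in mode $A$, and $z_i\ne c(v_i)$ in mode $B$. It follows that ($B$3) is well defined and, by inspection of the five rules, that $c$ is valid. The rules also have the following symmetry:
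\begin{equation}\label{eq:sym}
\text{adding $1$ to the seed and to every forbidden colour adds $1$ to every $c(v_i)$.}
\end{equation}

\subsection{Correctness and the expected size of $S$}

Informally, in mode $A$ all colours so far are determined, and in mode $B$ they will be once the key is ruled out for the current vertex.

\begin{lemma}\label{lem:correct}
If a valid colouring $c'$ agrees with $c$ on $S$, then $c'=c$.
\end{lemma}

\begin{proof}
We prove by induction on $i$ that $c'$ agrees with $c$ on $v_1,\dots,v_i$, unless step $i$ ends in mode $B$ and $c'(v_i)=z_i$. This holds for $i=1$ because $v_1\in S$. For $i=\ell$ it gives the lemma, since $v_\ell\in S$ rules out the exception. Let $i\ge2$ and $z=z_{i-1}$.

If step $i$ begins in mode $A$, then $c'$ agrees with $c$ up to $v_{i-1}$, which has colour $z$. So $c'(v_i)\ne z$. Under ($A$1) we also have $c'(v_i)\neq m_i$, and thus $c'(v_i)=c(v_i)$. Under ($A$2) the remaining options for $c'(v_i)$ are $c(v_i)$ and $z_i$, as required.

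Under ($B$1), if $c'(v_i)\ne z_i$, then $c'(v_i)\ne m_i$ gives $c'(v_i)=z=c(v_i)$. Under ($B$2) the same equality holds because $v_i\in S$. In both cases $c'(v_{i-1})\ne z$, so the colourings agree up to $v_{i-1}$ by induction. Under ($B$3) we have $v_{i-1}\in S$, so $c'(v_{i-1})=c(v_{i-1})\ne z$, and again they agree up to $v_{i-1}$. Then $c'(v_i)$ avoids $c(v_{i-1})$ and $m_i=z$, so it equals $c(v_i)$.
\end{proof}

\begin{lemma}\label{lem:size}
Suppose that the path has $f$ free and $k$ constrained vertices, and that the seed and the forbidden colours are independent and uniform on $\Z_3$. Then $\E|S|\le 2+\frac f2+\frac k6$.
\end{lemma}

\begin{proof}
The mode changes exactly at the bad vertices, and $S$ grows only on a change from $B$ to $A$. So $|S|$ is at most $2$ plus half the number of bad vertices. The key $z_{i-1}$ depends only on the seed and the earlier forbidden colours, so a constrained vertex $v_i$ is bad with probability $1/3$. The expected number of bad vertices is therefore $f+k/3$.
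\end{proof}

\section{The completion phase}

The next lemma provides the set of vertices that we colour last.

\begin{lemma}\label{lem:complete}
Let $G$ be a $3$-connected cubic graph on $n>4$ vertices, let $r\ge1$ be an integer, and let $X\subseteq V(G)$ contain every vertex that lies on a cycle of length at most $2r$. There is a set $Z\supseteq X$ with
$$
|Z|\le(4r+1)\big(|X|+n/2^r+6\big)
$$
such that every proper $3$-colouring of $G-Z$ extends to a proper $3$-colouring of $G$.
\end{lemma}

\begin{proof}
Since $G$ is connected and not complete, it has non-adjacent vertices $a,b$ with a common neighbour $w$. The graph $G'=G-\{a,b\}$ is connected, and we measure distances in it. Start with $Y=(X\cup N(a)\cup N(b))\setminus\{a,b\}$, so that $|Y|\le|X|+5$.

While some vertex of $G'$ is at distance more than $2r$ from $Y$, add it to $Y$. The balls of radius $r$ around the added vertices are pairwise disjoint and miss the initial set $Y$. Their vertices thus have degree $3$ in $G'$ and lie on no cycle of length at most $2r$, so each ball has at least $2^r$ vertices. Hence we add at most $n/2^r$ vertices.

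Now every vertex of $G'$ is within distance $2r$ of $Y$. If $G'[Y]$ is disconnected, assign each vertex of $G'$ to a nearest component. Some edge of $G'$ has its ends assigned to different components, and we can join these components by adding at most $4r$ vertices to $Y$. Repeat until $G'[Y]$ is connected. Then $|Y|\le(4r+1)(|X|+5+n/2^r)$, and $Z=Y\cup\{a,b\}$ satisfies the stated bound.

Given a proper $3$-colouring of $G-Z$, give colour $0$ to $a$ and $b$, which have no neighbours outside $Z$. Then colour $Y$ greedily, in order of decreasing distance from $w$ in $G'[Y]$. A colour is always available: each vertex other than $w$ has an uncoloured neighbour when its turn comes, and $w$ has two neighbours of the same colour.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:det}}\label{sec:proof}

As noted in Subsection~\ref{sec:model}, it suffices to prove Theorem~\ref{thm:det}.

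\begin{proof}[Proof of Theorem~\ref{thm:det}]
Choose an integer $r\geq1$ with $15(4r+1)2^{-r}\le\vep$, and put $L=2^r$ and $g=3L^2$. The hypothesis on short cycles forces $n>g\ge 6L$. A connected bipartite graph has Sudoku number $1$, so we may assume that $\chi(G)\ge3$.

\medskip\noindent\emph{Cutting the graph into paths.}
Let $M$ be a perfect matching of $G$, and let $F$ be the $2$-factor formed by the other edges. Let $X$ consist of all vertices on cycles of $G$ of length at most $g$, together with $\lceil \ell/L\rceil\le2\ell/L$ vertices from each cycle of $F$ of length $\ell>g$, chosen to cut that cycle into paths with at most $L$ vertices. Then $|X|\le3n/L$, and Lemma~\ref{lem:complete} gives a set $Z\supseteq X$ with $|Z|\le5(4r+1)n/L\le\vep n/3$.

Call the components of $F-Z$ \emph{segments}. Every cycle of $F$ meets $Z$, so there are at most $|Z|$ segments, each a path with at most $L$ vertices. They are induced paths, because $G-Z$ has no cycle of length at most $g$. All edges between segments belong to $M$, so each segment is adjacent to at most $L$ others. We can therefore greedily assign \emph{levels} in $\{0,1,\dots,L\}$ to the segments so that adjacent segments have different levels.

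\medskip\noindent\emph{The colouring.}
Give each segment a fixed direction and an independent uniformly random seed. Run the algorithm of Section~\ref{sec:path} on the segments in order of increasing level. A vertex is constrained if its partner in $M$ lies in a segment of lower level, and its forbidden colour is the colour of that partner. All other vertices of the segment are free. The result is a proper $3$-colouring of $G-Z$, which extends to a proper $3$-colouring $c$ of $G$ by the choice of $Z$. In particular, $\chi(G)=3$.

Let $T$ be the union of $Z$ and the sets $S$ produced on the segments. By Lemma~\ref{lem:correct} and induction on the level, any proper $3$-colouring that agrees with $c$ on $T$ agrees with $c$ on every segment. So $T$ is a Sudoku set for $c$.

\medskip\noindent\emph{Independence.}
A \emph{chain} is a sequence of segments, each adjacent to the previous one and of lower level. For a segment $Q$, let $D(Q)$ be the set of segments on chains starting at $Q$, including $Q$ itself. By~\eqref{eq:sym} and induction on the level, the colouring of $Q$ is a function of the seeds in $D(Q)$, and adding $1$ to all these seeds adds $1$ to every colour on $Q$. Hence the colour of each vertex of $Q$ is uniform on $\Z_3$.

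Fix a segment $P$, and let $Q_1,\dots,Q_k$ be the segments containing the partners of its $k$ constrained vertices. Suppose that $D(Q_i)$ meets $D(Q_j)$ for some $i\ne j$. Then two chains, starting at $Q_i$ and $Q_j$, end at the same segment. Each has at most $L$ segments and avoids $P$. Their union induces a connected subgraph that is joined to $P$ by two distinct edges. This gives a cycle in $G-Z$ of length at most $(2L+1)L\le g$, a contradiction. So the sets $\{P\},D(Q_1),\dots,D(Q_k)$ are pairwise disjoint. The seed and the forbidden colours of $P$ are therefore independent and uniform, and Lemma~\ref{lem:size} applies to $P$.

\medskip\noindent\emph{The count.}
Each of the $n/2$ edges of $M$ has at most one free end and at most one constrained end. Summing the bound of Lemma~\ref{lem:size} over the segments gives
$$
s(G)\le\E|T|\le|Z|+2|Z|+\frac12\cdot\frac n2+\frac16\cdot\frac n2=\frac n3+3|Z|\le\Big(\frac13+\vep\Big)n.\qedhere
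$$
\end{proof}

\section{Conclusion}

The proof of Theorem~\ref{thm:main} is now complete. Section~\ref{sec:proof} uses the rules only through~\eqref{eq:sym}, the validity of $c$, and Lemmas~\ref{lem:correct} and~\ref{lem:size}. Better rules for a single path thus give a better constant, and even a small change shows that $1/3$ is not optimal.

\begin{proposition}
Theorem~\ref{thm:det} holds with $\frac{9}{28}$ in place of $\frac13$. In particular, a.a.s.\ $s(\mathcal{G}_{n,3})\le(1+o(1))\frac{9n}{28}$.
\end{proposition}

\begin{proof}
Modify ($A$2) as follows: inspect the next constrained vertex after $v_i$, if there is one, and exchange the values of $c(v_i)$ and $z_i$ if its forbidden colour is $z+2$. This does not affect validity, \eqref{eq:sym} or Lemma~\ref{lem:correct}. Call a constrained vertex $v_j$ \emph{protected} if it is inspected in this way. A protected vertex is good: its last inspection makes the key different from $m_j$, and the only rule that can be used between that step and step $j$ is ($B$2), which keeps the key.

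In the setting of Lemma~\ref{lem:size}, let $\beta$ be the number of bad constrained vertices and $\pi$ the number of protected vertices. The seed and the forbidden colours before $v_j$ determine whether $v_j$ is protected and, if it is not, the key $z_{j-1}$. Hence $\E\beta=(k-\E\pi)/3$.

Take three bad constrained vertices $v_h,v_i,v_j$ with $h<i<j$. Bad steps alternate between the two modes, so one of the steps $h,\dots,i$ uses ($A$2). The vertex it protects is good, and so lies strictly between $v_h$ and $v_j$. It follows that $\pi\ge\lfloor(\beta-1)/2\rfloor\ge\beta/2-1$, and therefore $\E\beta\le2(k+1)/7$. This gives $\E|S|\le2+(f+\E\beta)/2\le3+f/2+k/7$. The final count in Section~\ref{sec:proof} becomes $s(G)\le n/4+n/14+4|Z|\le(\frac9{28}+\frac43\vep)n$, and $\vep$ is arbitrary.
\end{proof}

We have not optimised the rules further. Our argument does not settle the conjecture of~\cite{depw} that $s(\mathcal{G}_{n,3})=(1+o(1))\frac n4$ a.a.s. The free vertices already account for $n/4$ in our count, so reaching that value by this route would require almost all constrained vertices to be good.

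\end{document}
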